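\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\lVert #1\rVert}

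\title[A short proof of sharp transport stability]
{A short proof of sharp transport stability on Riemannian and fat
sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the coercivity theorem of Han and Zhu, which
yields the sharp $W_1^{1/4}$ stability of optimal transport maps on
complete Riemannian and fat sub-Riemannian manifolds. One argument covers
both settings, under the original hypotheses. Its analytic part is a
telescoping bound for second differences of a convex function of one
variable. Its geometric part consists of two inequalities for geodesics,
proved directly in an ordinary chart. No nilpotent approximation,
subdifferential oscillation estimate, or covering at small scales is
needed. We also prove that the exponents are sharp, and observe that the
argument applies to products of fat manifolds.
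\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The stability problem}
Suppose that a fixed probability measure $\rho$ is sent optimally to a
variable target $\mu$ by a map $T_\mu$. The stability problem is to bound
the $L^2(\rho)$ distance between $T_{\mu_0}$ and $T_{\mu_1}$ by a power of
the Wasserstein distance $W_1(\mu_0,\mu_1)$, uniformly over all targets in
a compact set. The targets may be atomic, so the maps may be discontinuous.

\subsection{Background and motivation}
For the Euclidean quadratic cost, M\'erigot \cite{Mer} obtained the
exponent $1/4$ by bounding the map error in terms of the defect in the
Kantorovich constraint. Examples of Letrouit \cite{Let} show that no larger
exponent is possible. Han and Zhu \cite{HZ} proved the same defect
inequality on complete Riemannian and fat sub-Riemannian manifolds.

The difficulty in the second setting is that the squared distance is not
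semiconcave at the diagonal. Han and Zhu cover the source at every scale by
rescaled privileged charts, and obtain uniform estimates by compactness
over the nilpotent limits. This treats two transports of comparable length.
A separate argument, which excludes balls along geodesics, treats a long
transport competing with a short one. Our purpose is to show that these
constructions can be avoided by working along one vector field at a time.

\subsection{Main results}
Let $(M,\cH,g_\cH)$ be a connected smooth sub-Riemannian manifold of
dimension $n$ and horizontal rank $k$. Denote its Carnot--Carath\'eodory
distance by $\dist$, let $c=\dist^2/2$, and fix a measure $\mm$ with smooth
positive density. The structure is \emph{fat} if
\[
 \cH_x+[X,\cH]_x=T_xM
\]
whenever $X$ is a horizontal field with $X(x)\ne0$. This holds trivially
when $\cH=TM$, so we count Riemannian manifolds as fat.

Given a nonempty compact set $Y\subseteq M$ and $\psi\in C(Y)$, define
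\[
 \phi(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\},\qquad
 R(x,y)=c(x,y)-\phi(x)-\psi(y)\ge0
\]
for $x\in M$ and $y\in Y$. A \emph{contact map} on a Borel set $S$ is a
Borel map $T:S\to Y$ with $R(x,T(x))=0$ throughout $S$. For a probability
measure $\pi$ on $S\times Y$, let
\[
 \cD(\pi)=\int R\dd\pi,\qquad
 \cE(\pi)=\int\dist^2(T(x),y)\dd\pi(x,y).
\]
The next two statements are Theorem~1.1 and Corollary~1.2 of \cite{HZ}.

\begin{theorem}[Sharp coercivity]\label{thm:main}
Assume that $M$ is complete and either Riemannian or fat. Let $S$ be a
bounded Borel set, $Y$ a compact set, and $\rho$ a probability measure with
$\rho\le a_2\,\mm|_S$. For every $\psi\in C(Y)$, every contact map $T$ on
$S$, and every probability measure $\pi$ on $S\times Y$ with first marginal
$\rho$,
\begin{equation}\label{eq:main}
 \cE(\pi)^2\le Ca_2\,\cD(\pi).
\end{equation}
Here $C$ is determined by the structure, $\mm$, and any compact set
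$K\supseteq\overline S\cup Y$. For a fat Carnot group $G$ with a fixed Haar
measure, it is determined by $G$ and $D=\diam(\overline S\cup Y)$. The
inequality is false with any smaller power of $\cE(\pi)$, even if both
marginals of $\pi$ are fixed.
\end{theorem}

\begin{corollary}[Sharp stability of maps]\label{cor:maps}
In the same setting, $\rho$ has exactly one optimal plan to each
probability measure $\mu$ on $Y$. This plan is induced by a map $T_\mu$,
and
\begin{equation}\label{eq:maps}
 \norm{\dist(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}
 \le\bigl(2Ca_2D\,W_1(\mu_0,\mu_1)\bigr)^{1/4}.
\end{equation}
If $k\ge2$, every nonempty open set contains a fixed source and a fixed
compact target set for which the exponent $1/4$ cannot be increased.
\end{corollary}

\subsection{Proof strategy}
Complete a local orthonormal horizontal frame $X_1,\dots,X_k$ to a frame
$X_1,\dots,X_n$ of $TM$. Let $p,q$ be the initial covectors of minimizing
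geodesics from $x$ to $y,w$, with components $p_i,q_i$ in this frame.
Suppose that $r=\dist(x,y)\le\dist(x,w)$. We show that
\[
 \dist^2(y,w)\le C\sum_{i\le k}|p_i-q_i|+Cr^2\sum_{i>k}|p_i-q_i|.
\]
The weight involves only the \emph{shorter} length. This is why unequal
lengths need no special treatment.

Along the flow of $X_i$, both costs lie below parabolas with slopes $-p_i$
and $-q_i$. Their quadratic coefficient is $C$ for $i\le k$ and $C/r^2$ for
$i>k$. A lemma in one variable then controls $|p_i-q_i|$ by the defect,
losing the square root of this coefficient. For $i>k$ the loss is $1/r$,
against a gain of $r^2$. The remaining factor $r$ is summable over dyadic
lengths, and \eqref{eq:main} follows.

\subsection{Comparison with related work}
Stability with smaller exponents was proved in \cite{DM} for Euclidean
space and in \cite{KLM} for Riemannian manifolds. Bounding $\cE$ by
$\cD/\eps+\eps$, and deducing \eqref{eq:maps} from it, is M\'erigot's
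scheme \cite{Mer}. Both \cite{Mer} and \cite{HZ} implement it with the
subdifferential oscillation estimate of Carlier--Delalande--M\'erigot
\cite{CDM}. Ford \cite{Ford} gives a concise Euclidean proof of that
estimate for more general sources, using the $BV$ Poincar\'e inequality.
We use instead the elementary fact that second differences telescope. For a
related integrated Taylor bound, see \cite[Lemma~3.6]{CPT}.

To our knowledge, \cite{HZ} contains the only earlier proof of
Theorem~\ref{thm:main}. Our geometric inequalities have counterparts in
Propositions~3.4 and~3.6 there, which rest on nilpotent approximation. What
we add is a direct proof, an endpoint inequality valid for all pairs of
lengths, and the reduction to flow lines. These remove the annular
criterion of \cite[Section~2.5]{HZ}, the rescaling of
\cite[Sections~3.2--3.3]{HZ}, and the measurable choice of geodesics.

Three classical ideas enter Section~\ref{sec:geometry}. Lemma~\ref{lem:fat}
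quantifies the usual proof that fatness excludes abnormal curves
\cite{Str,Mon}. Upper supports are built from a right inverse of the
endpoint differential, as in \cite{CR,FR}. Long geodesics are reduced to
short ones by Calabi's device \cite{Cal}. The examples in
Section~\ref{sec:sharp} simplify those of \cite[Section~5]{HZ}; see also
\cite{Let,OAI} for Euclidean examples. We do not treat the separate results
of \cite{HZ} on Kantorovich potentials and on higher step.

\subsection{Organization of the paper}
Section~\ref{sec:coercivity} derives \eqref{eq:main} and \eqref{eq:maps}
from two local hypotheses. Section~\ref{sec:geometry} checks these
hypotheses on fat manifolds. Section~\ref{sec:sharp} proves the two
sharpness assertions.

\section{Coercivity along flow lines}\label{sec:coercivity}

\subsection{An estimate in one variable}
The following lemma compares the slopes of two parabolas that lie above a
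function and almost touch it at the same point. The variable $\xi$ is only
a parameter.

\begin{lemma}[Comparison of slopes]\label{lem:line}
Let $\Sigma\subseteq\RR^{n-1}$ be compact, $I=[-\ell,\ell]$ with
$0<\ell\le1$, $\phi\in C(\Sigma\times I)$, and $\Lambda,h>0$. There is a
continuous function $F\ge0$ on $\Sigma\times I$ such that
\[
 \int_IF(\xi,s)\dd s\le6\Lambda h^2\qquad\text{for all }\xi,
\]
and with the following property. If, at a point $(\xi,s)$, numbers
$m_1,m_2\in[-\Lambda,\Lambda]$ and $R_1,R_2\ge0$ satisfy
\begin{equation}\label{eq:parabola}
 \phi(\xi,s+t)\le\phi(\xi,s)+R_\nu-m_\nu t+\Lambda t^2
 \qquad(s+t\in I,\ \nu=1,2),
\end{equation}
then $h|m_1-m_2|\le R_1+R_2+F(\xi,s)$.
\end{lemma}

\begin{proof}
We omit $\xi$ from the notation. Put $g(s)=\Lambda s^2-\phi(s)$ on $I$ and,
for $s\in\RR$,
\[
 f(s)=\max_{|a|\le3\Lambda}\ \min_{s'\in I}\ \{g(s')+a(s-s')\},
 \qquad F(s)=f(s+h)+f(s-h)-2f(s).
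\]
The function $f$ is continuous in $(\xi,s)$. In $s$ it is convex and
$3\Lambda$-Lipschitz, and $f\le g$ on $I$. Hence $F\ge0$, and
\[
 \int_IF\dd s=\Bigl(\int_\ell^{\ell+h}-\int_{-\ell}^{-\ell+h}\Bigr)
 \bigl(f(s)-f(s-h)\bigr)\dd s\le6\Lambda h^2.
\]

Let $a_\nu=m_\nu+2\Lambda s$, so that $|a_\nu|\le3\Lambda$. Condition
\eqref{eq:parabola} says that $g(s')\ge g(s)-R_\nu+a_\nu(s'-s)$ for all
$s'\in I$. Taking $a=a_\nu$ in the definition of $f$ gives
\[
 f(s+t)\ge g(s)-R_\nu+a_\nu t\ge f(s)-R_\nu+a_\nu t\qquad(t\in\RR).
\]
Add the cases $(\nu,t)=(1,h)$ and $(2,-h)$ to get
$h(m_1-m_2)\le R_1+R_2+F(s)$. The same holds with the indices exchanged.
\end{proof}

\subsection{A criterion for coercivity}
Fix a compact set $K\subseteq M$.

\begin{definition}[Local hypotheses]\label{def:good}
A point of $K$ is \emph{good} if it has a neighborhood $U$ with the
following data: a smooth frame $X_1,\dots,X_n$ near $\overline U$, with
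flows $\Phi_i^t$; constants $B\ge1$ and $t_0>0$; and a map
$p:U\times K\to[-B,B]^n$, not necessarily measurable. We require that for
$x\in U$ and $y,w\in K$, with $r=\dist(x,y)$, $p=p(x,y)$ and $q=p(x,w)$,
\begin{equation}\tag{H1}\label{H1}
 c(\Phi_i^tx,y)\le c(x,y)-tp_i+
 \begin{cases}
  Bt^2,&i\le k,\\
  Bt^2/r^2,&i>k,\ r>0,
 \end{cases}
 \qquad|t|\le t_0,
\end{equation}
and
\begin{equation}\tag{H2}\label{H2}
 \dist^2(y,w)\le B\sum_{i\le k}|p_i-q_i|+Br^2\sum_{i>k}|p_i-q_i|.
\end{equation}
\end{definition}

\begin{theorem}[Coercivity from the local hypotheses]\label{thm:criterion}
If every point of $K$ is good, then \eqref{eq:main} holds whenever
$S\cup Y\subseteq K$, with $C$ determined by the structure, $\mm$ and $K$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. We construct a Borel function $F:K\to[0,\infty]$ such that
\begin{equation}\label{eq:pointwise}
 \eps\,\dist^2(y,w)\le C\bigl(R(x,y)+R(x,w)+F(x)\bigr),
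 \qquad\int_KF\dd\mm\le C\eps^2,
\end{equation}
for all $x\in K$ and $y,w\in Y$, with $C$ independent of $\eps$, $Y$ and
$\psi$. Taking $w=T(x)$ and integrating against $\pi$ then gives
$\cE(\pi)\le C\cD(\pi)/\eps+C^2a_2\eps$. The infimum over $\eps>0$ yields
\eqref{eq:main}.

By compactness, it suffices to construct $F$ on a fixed neighborhood of
each $x_0\in K$. For each $i$, choose a compact flow box
$\Sigma\times[-\ell,\ell]$ in $U$, centered at $x_0$, in which
$X_i=\partial_s$ and $2\ell\le\min\{t_0,1\}$. Let $W$ be the intersection
of these $n$ boxes, and fix $L\ge2$ with $\dist\le L$ on $W\times K$. For
$j=0,1,2,\dots$, apply Lemma~\ref{lem:line} to $\phi$ in the $i$th box with
\[
 \Lambda=4^jB,\qquad h=2^{-j}\eps,
\]
and call the resulting function $F_{ij}$. Since $\Lambda h^2=B\eps^2$ and
$\mm$ has bounded density in each box, Fubini's theorem shows that
\[
 F=\sum_{i=1}^n\sum_{j\ge0}2^{-j}F_{ij}
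 \qquad\text{satisfies}\qquad\int_WF\dd\mm\le C\eps^2.
\]

Let $x\in W$ and $y,w\in Y$, labeled so that $r=\dist(x,y)\le\dist(x,w)$.
Write $\bar R=R(x,y)+R(x,w)$. By the definition of $\phi$,
\[
 \phi(z)\le\phi(x)+R(x,y)+c(z,y)-c(x,y)\qquad(z\in M),
\]
and likewise for $w$. Thus \eqref{H1} supplies the parabolas
\eqref{eq:parabola}, with $m_1=p_i$ and $m_2=q_i$. For $i\le k$ we use
$j=0$ and obtain
\[
 \eps|p_i-q_i|\le\bar R+F_{i0}(x)\le\bar R+F(x).
\]
For $i>k$ and $r>0$, choose $j\ge0$ with $2^{-j-1}L<r\le2^{-j}L$. Then
$\dist(x,w)^{-2}\le r^{-2}\le4^j$, so the lemma gives
$2^{-j}\eps|p_i-q_i|\le\bar R+F_{ij}(x)$. Therefore
\[
 \eps r^2|p_i-q_i|\le L^22^{-j}\bigl(\bar R+F_{ij}(x)\bigr)
 \le L^2\bigl(\bar R+F(x)\bigr).
\]
When $r=0$ the left side vanishes. Inserting these bounds in \eqref{H2}
proves \eqref{eq:pointwise} on $W$.
\end{proof}

\subsection{From coercivity to stability}

\begin{proposition}\label{prop:maps}
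Inequality \eqref{eq:main} implies the existence and uniqueness in
Corollary~\ref{cor:maps}, together with \eqref{eq:maps}.
\end{proposition}

\begin{proof}
By Kantorovich duality on $\overline S\times Y$ \cite[Theorem~5.10]{Vil},
optimal plans from $\rho$ to $\mu$ exist, and there is $\psi\in C(Y)$ for
which all of them have $\cD=0$. We may take $\psi$ to be a $c$-transform,
and hence $D$-Lipschitz. The set $\{R=0\}$ is closed and has nonempty
compact sections, so a Borel contact map $T_\mu$ exists. By
\eqref{eq:main}, every optimal plan equals $(\Id,T_\mu)_\#\rho$.

Now take two targets, with corresponding $\phi_i,\psi_i,R_i,T_i$ for
$i=0,1$. We have
\[
 R_0(x,T_1(x))=(\phi_1-\phi_0)(x)+(\psi_1-\psi_0)(T_1(x)),
\]
and the same identity with $0$ and $1$ exchanged. Adding the two and using
$R_1\ge0$ gives
\[
 \int R_0(x,T_1(x))\dd\rho\le\int(\psi_1-\psi_0)\dd(\mu_1-\mu_0)
 \le2D\,W_1(\mu_0,\mu_1).
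\]
Apply \eqref{eq:main} to $\psi_0$, $T_0$ and $\pi=(\Id,T_1)_\#\rho$.
\end{proof}

\section{Geometric estimates in a fixed chart}\label{sec:geometry}
Let $M$ be complete and fat, let $K$ be compact, and let $x_0\in K$. We
show that $x_0$ is good.

\subsection{Standard facts and notation}
We use three textbook facts; see \cite{ABB,Mon}.
\begin{enumerate}[(a)]
\item By completeness, closed balls are compact, minimizing geodesics
exist, and the normal exponential map $\Exp:T^*M\to M$ is everywhere
defined and smooth. In a chart with an orthonormal horizontal frame, the
curve $\gamma(t)=\Exp_x(tp)$ and its covector $\lambda$, with
$\lambda(0)=p$, solve
\begin{equation}\label{eq:hamilton}
 \dot\gamma=\sum_{i\le k}u_iX_i(\gamma),\qquad
 \dot\lambda=-\lambda\sum_{i\le k}u_i\,DX_i(\gamma),
\end{equation}
where $u_i=\lambda\cdot X_i(\gamma)$. The speed $|u|$ is constant.
\item By fatness, every constant-speed minimizer on $[0,1]$ has this form
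\cite[Section~5.6]{Mon}.
\item Since $\cH+[\cH,\cH]=TM$, we have $\dist^2(x,x')\le C|x-x'|$ on each
compact subset of a chart \cite{NSW}.
\end{enumerate}

Choose a chart centered at $x_0$ that contains the closed Euclidean balls
$\Omega_1,\Omega_2,\Omega_3$ of radii $1,2,3$ about the origin. We may
assume that it carries a frame $X_1,\dots,X_n$ whose first $k$ fields are
horizontal and orthonormal. For a covector $p$ at $x$, put
$p_i=p\cdot X_i(x)$ and $p^\cH=(p_1,\dots,p_k)$. For a vector
$h=\sum h_iX_i(x)$, put $\theta_xh=(h_{k+1},\dots,h_n)$. The matrix
$\theta_x$ is smooth in $x$ and has kernel $\cH_x$. It is zero in the
Riemannian case.

Constants, including those in $O(\cdot)$, depend only on the structure,
these choices, and $K$. Fix $r_0\in(0,1]$ so small that horizontal curves
of length at most $3r_0$, and flow lines of the $X_i$ for times
$|t|\le r_0$, stay in $\Omega_2$ if they start in $\Omega_1$.

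Fact (c) improves itself to
\begin{equation}\label{eq:box}
 \dist^2(x,x+h)\le C\bigl(|h|^2+|\theta_xh|\bigr)
 \qquad(x,x+h\in\Omega_2).
\end{equation}
Indeed, we may assume that $h$ is small. The time-one flow of
$\sum_{i\le k}h_iX_i$ takes $x$ to a point $z\in\Omega_3$ with
$\dist(x,z)\le C|h|$ and $|z-x-h|\le C(|h|^2+|\theta_xh|)$. Now apply (c)
to $z$ and $x+h$.

\subsection{Quantitative fatness}
Let $\gamma(t)=\Exp_x(tp)$, $0\le t\le1$, be a minimizer of length $r$
from $x\in\Omega_1$ to a point $y$, where $0<r\le r_0$. Keep its control
$u$ fixed. For any covector $q$ at $x$, let $\lambda^q$ solve the second
equation in \eqref{eq:hamilton} with $\lambda^q(0)=q$, and set
\[
 f^q(t)=\bigl(\lambda^q(t)\cdot X_i(\gamma(t))\bigr)_{i\le k}.
\]
Thus $f^q(0)=q^\cH$ and $f^p=u$. We write $\norm{\cdot}$ for the norm of
$L^2([0,1];\RR^k)$.

\begin{lemma}[Lower bound along short minimizers]\label{lem:fat}
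If $r_0$ is small enough, then for all such $\gamma$ and all $q$,
\begin{equation}\label{eq:observe}
 |q^\cH|+r|q|\le C\norm{f^q}.
\end{equation}
In particular, $|p|\le C$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $r_0$. We first show that
$\gamma$ moves a Euclidean distance comparable to its length. Let
$\delta=\max_t|\gamma(t)-x|$, so that $\delta\le Cr$. Since $\gamma$ is
horizontal,
\begin{equation}\label{eq:area}
 \theta_x(\gamma(1)-x)
 =\int_0^1(\theta_x-\theta_{\gamma(t)})\,\dot\gamma(t)\dd t.
\end{equation}
The right side is $O(\delta r)$. Minimality and \eqref{eq:box} give
$r^2\le C\delta r$, that is, $\delta\ge r/C$. Put $\bar u(t)=\int_0^tu$.
Then $\gamma(t)-x=\sum_{i\le k}\bar u_i(t)X_i(x)+O(r^2)$. For small $r_0$,
there is therefore a time $t_*$ with $r/C\le|\bar u(t_*)|\le r$.

For $a\in\RR^k$, define $J_{x,q}a\in\RR^k$ by
$(J_{x,q}a)_i=\sum_{j\le k}a_j\,q\cdot[X_j,X_i](x)$. If $a\ne0$, fatness
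says that $q^\cH=0$ and $J_{x,q}a=0$ force $q=0$. By compactness of
$\Omega_1$ and of the unit spheres,
\begin{equation}\label{eq:fat}
 |a|\,|q|\le C\bigl(|a|\,|q^\cH|+|J_{x,q}a|\bigr).
\end{equation}

Write $f=f^q$. From \eqref{eq:hamilton} we get $\lambda^q=q+O(r|q|)$,
$\gamma=x+O(r)$, and
\begin{equation}\label{eq:fdot}
 \dot f_i=\sum_{j\le k}u_j\,\lambda^q\cdot[X_j,X_i](\gamma)
 =(J_{x,q}u)_i+O(r^2|q|).
\end{equation}
Integrate over $[0,t_*]$ and use \eqref{eq:fat} with $a=\bar u(t_*)$:
\[
 r|q|\le C\bigl(r|f(0)|+|f(t_*)-f(0)|+r^2|q|\bigr).
\]
For small $r_0$ the last term is absorbed, so
$|q^\cH|+r|q|\le C\max|f|$. By \eqref{eq:fdot}, it follows that
$|\dot f|\le Cr|q|\le C\max|f|$. Hence $|f|\ge\frac12\max|f|$ on an
interval of length at least $1/C$, and $\max|f|\le C\norm f$. This proves
\eqref{eq:observe}. For $q=p$ its right side is $Cr$, so $|p|\le C$.
\end{proof}

\subsection{Upper supports and endpoints}
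Fix $r_0$ as in Lemma~\ref{lem:fat}. For $x\in\Omega_1$ and $y\in K$,
choose any covector $p(x,y)$ whose geodesic minimizes from $x$ to $y$ on
$[0,1]$, with $p(x,x)=0$. We identify it with its frame components. Note
that $|p(x,y)^\cH|=\dist(x,y)$.

\begin{proposition}[Upper supports]\label{prop:support}
The covectors $p(x,y)$ are uniformly bounded, and \eqref{H1} holds on
$\Omega_1\times K$ with $t_0=r_0$ and some $B$.
\end{proposition}

\begin{proof}
Let $\gamma(s)=\Exp_x(sp)$ be a minimizer of length $r$ from
$x\in\Omega_1$ to $y$. Put $N=|t|$ if $i\le k$, and $N=|t|/r$ if $i>k$. We
must show that $|p|\le C$ and
\begin{equation}\label{eq:support}
 c(\Phi_i^tx,y)\le c(x,y)-tp_i+CN^2\qquad(|t|\le r_0).
\end{equation}
If $r=0$, then $p=0$ and only $i\le k$ is at issue, so
$c(\Phi_i^tx,x)\le t^2/2$ suffices. In Steps~1--3 we assume $0<r\le r_0$
and do not require $y\in K$. Lemma~\ref{lem:fat} then gives $|p|\le C$.

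\smallskip\noindent
\textbf{Step 1: Moving the initial point.}
For $\norm v\le r_0$, let $\gamma_v$ be the horizontal curve with control
$u+v$ and $\gamma_v(1)=y$. It stays in $\Omega_2$ by the choice of $r_0$.
Its initial point $E(v)=\gamma_v(0)$ satisfies
\begin{equation}\label{eq:competitor}
 c(E(v),y)\le\tfrac12\norm{u+v}^2.
\end{equation}
Gronwall's inequality gives $|\gamma_v-\gamma_{v'}|\le C\norm{v-v'}$.
Define $Av=\zeta(0)$, where
\[
 \dot\zeta=\sum_{j\le k}u_j\,DX_j(\gamma)\zeta+\sum_{j\le k}v_jX_j(\gamma),
 \qquad\zeta(1)=0.
\]
The difference $\gamma_v-\gamma$ solves the same equation up to an error
$O(\norm v^2+|v(s)|\norm v)$. Another use of Gronwall's inequality gives
\begin{equation}\label{eq:taylor}
 |E(v)-x-Av|\le C\norm v^2.
\end{equation}
The derivative of $\lambda^q\cdot\zeta$ is $f^q\cdot v$. Thus $A^*q=-f^q$,
and in particular $u=-A^*p$.

By Lemma~\ref{lem:fat}, $A^*$ is injective, so $Q=A^*(AA^*)^{-1}$ is a
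right inverse of $A$. Given $h\in\RR^n$, take $q=(AA^*)^{-1}h$. Then
$\norm{f^q}=\norm{Qh}$ and
\[
 \norm{Qh}^2=q\cdot h\le C\bigl(|q^\cH|\,|h|+|q|\,|\theta_xh|\bigr).
\]
Together with \eqref{eq:observe}, this shows that
\begin{equation}\label{eq:inverse}
 \norm{Qh}\le C\bigl(|h|+|\theta_xh|/r\bigr).
\end{equation}

\smallskip\noindent
\textbf{Step 2: Small displacements.}
Suppose $N\le\eta r$, where $\eta\in(0,1]$ will be fixed. Let
$h=\Phi_i^tx-x=tX_i(x)+O(t^2)$. Since $t^2\le N^2\le rN$, for either type
of index we have $|h|\le CN$ and $|\theta_xh|\le CrN$. For $e\in\RR^n$ with
$|e|\le rN$, put $v=Q(h+e)$. By \eqref{eq:inverse}, $\norm v\le CN$, which
is at most $r_0$ if $\eta$ is small. By \eqref{eq:taylor}, the continuous
map
\[
 \Gamma(e)=x+h+e-E(Q(h+e))
\]
satisfies $|\Gamma(e)|\le CN^2\le C\eta\,rN$. Fix $\eta$ so that also
$C\eta\le1$. Brouwer's theorem gives a fixed point $e$ in the ball
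$|e|\le rN$. For this $e$, we have $E(v)=x+h$ and $|e|\le CN^2$. Now
\eqref{eq:competitor} and $u=-A^*p$ give
\[
 c(x+h,y)\le\tfrac12r^2-p\cdot(h+e)+\tfrac12\norm v^2
 \le c(x,y)-tp_i+CN^2.
\]

\smallskip\noindent
\textbf{Step 3: Large displacements.}
Suppose $N>\eta r$. If $i\le k$, then $\dist(x,\Phi_i^tx)\le N$ and
$|tp_i|\le rN$. If $i>k$, then $\dist^2(x,\Phi_i^tx)$ and $|tp_i|$ are at
most $C|t|=CrN$, by (c) and the bound on $p$. In both cases
\[
 c(\Phi_i^tx,y)+tp_i\le r^2+\dist^2(x,\Phi_i^tx)+|tp_i|\le CN^2,
\]
which implies \eqref{eq:support}.

\smallskip\noindent
\textbf{Step 4: Long geodesics.}
Fix $\tau\in(0,1)$ with $\tau\dist\le r_0$ on $\Omega_1\times K$, and let
$y\in K$. For every $z$ we have
$\dist(z,y)\le\dist(z,\gamma(\tau))+(1-\tau)r$. By convexity of the square,
\[
 c(z,y)\le\tau^{-1}c(z,\gamma(\tau))+(1-\tau)c(x,y),
\]
with equality at $z=x$. The minimizer from $x$ to $\gamma(\tau)$ along
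$\gamma$ has covector $\tau p$ and length $\tau r\le r_0$. Applying the
short case to it gives both assertions, with constants depending on $\tau$.
\end{proof}

\begin{proposition}[Endpoint estimate]\label{prop:endpoint}
Inequality \eqref{H2} holds for $x\in\Omega_1$ and $y,w\in K$, with some
$B$.
\end{proposition}

\begin{proof}
Split the frame components as $p=(a,b)$ and $q=(a',b')$, with
$a,a'\in\RR^k$ and $|a|=r$. By Proposition~\ref{prop:support}, all four
parameters lie in fixed balls. Let $y'=\Exp_x(a,b')$. Smoothness of $\Exp$
and (c) give
\[
 \dist^2(y',w)\le C|a-a'|,\qquad\dist^2(y,y')\le C|b-b'|.
\]
It remains to gain a factor $r^2$ in the second bound, and for this we may
assume $r\le r_0$.

The curve $\gamma(t)=\Exp_x(ta,tb)$ stays in $\Omega_2$ for every $b$ and
every $|a|\le r_0$. It is constant when $a=0$. Hence $\gamma-x$,
$\dot\gamma$ and $\theta_x-\theta_\gamma$ are smooth functions of
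$(x,t,a,b)$ that vanish at $a=0$. They and their $b$-derivatives are
therefore $O(|a|)$. Differentiating \eqref{eq:area} in $b$, we obtain
\[
 \partial_b\Exp_x(a,b)=O(r),\qquad
 \theta_x\,\partial_b\Exp_x(a,b)=O(r^2).
\]
Integrate from $b$ to $b'$ and use $\theta_y-\theta_x=O(r)$. This gives
\[
 |y'-y|\le Cr|b-b'|,\qquad|\theta_y(y'-y)|\le Cr^2|b-b'|.
\]
Since $|b-b'|$ is bounded, \eqref{eq:box} at $y$ yields
$\dist^2(y,y')\le Cr^2|b-b'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:maps}]
Propositions~\ref{prop:support} and~\ref{prop:endpoint} show that every
point of $K$ is good. Theorem~\ref{thm:criterion} and
Proposition~\ref{prop:maps} then give the inequalities, and the existence
and uniqueness of $T_\mu$. On a Carnot group, left translations preserve
$\dist$ and $\mm$, so we may take for $K$ the closed ball of radius $D$
about the identity. The sharpness assertions are
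Propositions~\ref{prop:power} and~\ref{prop:quarter} below.
\end{proof}

\begin{remark}[Products]
Inequalities \eqref{eq:main} and \eqref{eq:maps} also hold on a finite
product of complete fat manifolds, where $\dist^2=\sum_\nu\dist_\nu^2$. The
frame fields of the $\nu$th factor move only the $\nu$th coordinate. They
therefore satisfy \eqref{H1} for the full cost with
$r=\dist_\nu(x_\nu,y_\nu)$, while \eqref{H2} bounds
$\dist_\nu^2(y_\nu,w_\nu)$. The proof of Theorem~\ref{thm:criterion},
applied to these fields, gives \eqref{eq:pointwise} with $\dist_\nu^2$ on
the left, and we sum over $\nu$. This covers the product of the Heisenberg
group with $\RR$. That group is not fat, and its cost fails to be
semiconcave even off the diagonal \cite[Remark~3.9]{HZ}. The argument does
not settle the case of general step-two groups.
\end{remark}

\section{Sharpness}\label{sec:sharp}

\subsection{The power in the coercivity estimate}
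As in \cite[Section~5.4]{HZ}, we exchange two targets near their interface.
Choosing the interface by Lebesgue's theorem on monotone functions makes
smoothness of the cost unnecessary.

\begin{proposition}[Two target points]\label{prop:power}
Let $\rho$ be any source allowed in Theorem~\ref{thm:main}, and let
$Y=\{a,b\}$ with $a\ne b$. There are $\psi$, a contact map $T$, and, for
small $m>0$, plans $\pi_m$ from $\rho$ to $T_\#\rho$ such that
\[
 \cE(\pi_m)=2m\,\dist^2(a,b),\qquad\cD(\pi_m)=O(m^2).
\]
Hence no bound $\cE^\beta\le C\cD$ with $\beta<2$ holds for these
marginals.
\end{proposition}

\begin{proof}
Put $f=c(\cdot,a)-c(\cdot,b)$. For $\psi(a)=\kappa$ and $\psi(b)=0$, let
$T$ be the contact map equal to $a$ on $\{f\le\kappa\}$ and to $b$
elsewhere. Sending $x$ to the other target has defect $|f(x)-\kappa|$.
Doing so on $\{f=\kappa\}$ and applying \eqref{eq:main} shows that
$\rho(f=\kappa)=0$ for every $\kappa$.

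The quantile function $g$ of $f_\#\rho$ therefore satisfies
$\rho(f\le g(s))=s$ for $0<s<1$. Being monotone, it has a finite derivative
at some $s$. Take $\kappa=g(s)$, and let $\pi_m$ be induced by switching
the value of $T$ on $\{g(s-m)<f\le g(s+m)\}$. Mass $m$ is switched in each
direction, so the target measure is unchanged. On the switched set,
$|f-\kappa|=O(m)$.
\end{proof}

\subsection{The exponent for maps}
We use the three-atom mechanism of \cite[Section~5.2]{HZ}. The source in
Corollary~\ref{cor:maps} need not be connected, so two boxes suffice. We
need one further published fact. On a complete sub-Riemannian manifold, for
each $x$ there is a dense set of $y$ such that $c$ is smooth near $(x,y)$
in $M\times M$. This is due to Agrachev \cite{Agr} and Rifford--Tr\'elat
\cite{RT}; see \cite[Section~2.3]{BR}. It is classical in the Riemannian
case.

\begin{proposition}[Three target points]\label{prop:quarter}
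Let $M$ be complete and fat with $k\ge2$, and let $O$ be a nonempty open
set. There are compact sets $S,Y\subseteq O$ and a probability measure
$\rho$ on $S$ with bounded density such that, for small $\eps>0$, two
probability measures $\mu,\nu$ on $Y$ satisfy
\[
 W_1(\mu,\nu)\le C\eps^2,\qquad
 \norm{\dist(T_\mu,T_\nu)}_{L^2(\rho)}^2\ge\eps/C.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Coordinates.}
Choose distinct $x_*,y_0\in O$ with $c$ smooth near $(x_*,y_0)$, and put
$P(y)=\partial_xc(x_*,y)$. For $y$ near $y_0$, \eqref{H1} gives
$P(y)=-p(x_*,y)$, so $\Exp_{x_*}(-P(y))=y$. Hence $P$ is a local
diffeomorphism. Let $\eps\mapsto y_\eps$ be a smooth horizontal curve of
unit speed through $y_0$, and set
$g(x)=\partial_\eps c(x,y_\eps)|_{\eps=0}$. Then
$\mathrm dg(x_*)=DP(y_0)\dot y_0\ne0$.

Since $P$ is open and $n\ge2$, we can fix $w\in O$ near $y_0$ such that
$P(y_0)-P(w)$ and $\mathrm dg(x_*)$ are linearly independent. Put
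$f=c(\cdot,y_0)-c(\cdot,w)$. The functions $z_1=f-f(x_*)$ and
$z_2=g-g(x_*)$ extend to coordinates $z$ centered at $x_*$. For a small
fixed $\sigma>0$, let $\rho$ be normalized Lebesgue measure in these
coordinates on $S=S_+\cup S_-$, where
\[
 S_\pm=\{\sigma\le\pm z_2\le2\sigma,\ |z_i|\le\sigma\text{ for }i\ne2\}.
\]
Take $Y=\{w\}\cup\{y_\eps:0\le\eps\le\eps_0\}$, with $\eps_0$ small.

\smallskip\noindent
\textbf{Step 2: Targets.}
For $s\in\{0,\sigma\eps/4\}$, give $w,y_0,y_\eps$ the weights
\[
 \psi(w)=0,\qquad\psi(y_0)=f(x_*)-s,\qquad
 \psi(y_\eps)=f(x_*)+\eps g(x_*)+s.
\]
After subtracting $c(x,w)$, the three values of $c(x,\cdot)-\psi$ are
\[
 0,\qquad z_1+s,\qquad z_1+\eps z_2-s+O(\eps^2).
\]
Let $T_s$ select the smallest, with ties broken in a fixed order. As a
contact map, $T_s$ is optimal from $\rho$ to $(T_s)_\#\rho$. For small
$\eps$, the second value is below the third on $S_+$ and above it on $S_-$.
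Thus $S_+$ is shared between $w$ and $y_0$, and $S_-$ between $w$ and
$y_\eps$. Integrating in $z_1$ gives
\[
 \rho(T_s=y_0)=\frac{\sigma-s}{4\sigma},\qquad
 \rho(T_s=y_\eps)=\frac{\sigma+s+\frac32\sigma\eps}{4\sigma}+O(\eps^2).
\]

Let $\mu,\nu$ be the target measures for $s=0$ and $s=\sigma\eps/4$. Then
$\nu-\mu=\frac\eps{16}(\delta_{y_\eps}-\delta_{y_0})$, up to a signed
measure on $Y$ of zero mass and total variation $O(\eps^2)$. Since
$\dist(y_0,y_\eps)\le\eps$, we get $W_1(\mu,\nu)=O(\eps^2)$. On the set
$S_+\cap\{-\sigma\eps/4<z_1<0\}$, which has mass $\eps/16$, the two maps
take the fixed distinct values $y_0$ and $w$. This gives the lower bound.
\end{proof}

\section*{Use of generative AI}
This note was written by an AI model and has not been refereed.

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agrachev,
\emph{Any sub-Riemannian metric has points of smoothness},
Dokl. Math. \textbf{79} (2009), 45--47.

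\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain,
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry},
Cambridge University Press, 2020.

\bibitem{BR} D.~Barilari and L.~Rizzi,
\emph{Sub-Riemannian interpolation inequalities},
Invent. Math. \textbf{215} (2019), 977--1038.

\bibitem{Cal} E.~Calabi,
\emph{An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CR} P.~Cannarsa and L.~Rifford,
\emph{Semiconcavity results for optimal control problems admitting no
singular minimizing controls},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 773--802.

\bibitem{CDM} G.~Carlier, A.~Delalande and Q.~M\'erigot,
\emph{Quantitative stability of the pushforward operation by an optimal
transport map}, Found. Comput. Math. (2025); arXiv:2401.01088.

\bibitem{CPT} G.~Carlier, P.~Pegon and L.~Tamanini,
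\emph{Convergence rate of general entropic optimal transport costs},
Calc. Var. Partial Differential Equations \textbf{62} (2023);
arXiv:2206.03347.

\bibitem{DM} A.~Delalande and Q.~M\'erigot,
\emph{Quantitative stability of optimal transport maps under variations of
the target measure}, Duke Math. J. \textbf{172} (2023); arXiv:2103.05934.

\bibitem{FR} A.~Figalli and L.~Rifford,
\emph{Mass transportation on sub-Riemannian manifolds},
Geom. Funct. Anal. \textbf{20} (2010), 124--159.

\bibitem{Ford} W.~Ford,
\emph{Quantitative stability, coercivity and uniqueness of optimal
transport plans}, preprint, 2026, arXiv:2609.35574.

\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu,
\emph{Stability of optimal transport on sub-Riemannian manifolds},
preprint, 2026, arXiv:2610.09688.

\bibitem{KLM} J.~Kitagawa, C.~Letrouit and Q.~M\'erigot,
\emph{Stability of optimal transport maps on Riemannian manifolds},
preprint, 2025, arXiv:2504.05412.

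\bibitem{Let} C.~Letrouit,
\emph{Unstable optimal transport maps},
C. R. Math. \textbf{364} (2026), 333--344.

\bibitem{Mer} Q.~M\'erigot,
\emph{Sharp stability of Brenier maps via quantitative regularity of
potentials}, preprint, 2026, hal-05616391.

\bibitem{Mon} R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and
Applications}, American Mathematical Society, 2002.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger,
\emph{Balls and metrics defined by vector fields I: Basic properties},
Acta Math. \textbf{155} (1985), 103--147.

\bibitem{OAI} OpenAI,
\emph{Sharp one-third stability of Brenier maps},
preprint, 2026, github.com/openai/math.

\bibitem{RT} L.~Rifford and E.~Tr\'elat,
\emph{Morse--Sard type results in sub-Riemannian geometry},
Math. Ann. \textbf{332} (2005), 145--159.

\bibitem{Str} R.~S.~Strichartz,
\emph{Sub-Riemannian geometry},
J. Differential Geom. \textbf{24} (1986), 221--263.

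\bibitem{Vil} C.~Villani,
\emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}
\end{document}
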